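\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\init{\mathsf{in}}
\newcommand\Ess{\mathcal{E}\mathit{ss}}
\newcommand\FT{\mathit{FT}}
\newcommand\FSVT{\mathit{FSVT}}
\newcommand\kk{\Bbbk}
\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\zz{\mathbf{z}}
\newcommand\dfn{\textbf}

\begin{document}

\title{Diagonal Gr\"obner bases from\\ truncated rank one matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of [Knutson--Miller--Yong 2009], the essential minors of a
Schubert determinantal ideal are a Gr\"obner basis for a diagonal term
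order exactly when the permutation is vexillary. We give a short proof,
over any field, from linear algebra and the division algorithm.

For one direction we replace the generic matrix by a sum of
\emph{truncated rank one matrices} and read off one coefficient. This
extends the argument of [Sturmfels--Sullivant 2006] for a single rank
condition. For the other direction we evaluate the minors at one matrix
of zeros and ones. We also derive the flagged set-valued tableau formula
for vexillary Grothendieck polynomials directly from the initial ideal.
\end{abstract}

\maketitle

{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a finite set of polynomials. To show that $G$ is a Gr\"obner
basis, it is enough to find a substitution that kills~$G$, but kills no
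polynomial whose initial monomial lies outside the ideal generated by
the initial monomials of~$G$. Geometrically, such a substitution is a
parametrization of a dense subset of the zero set. Our purpose is to
write one down for vexillary matrix Schubert varieties, in a form for
which both properties can be checked directly.

This section states the results and describes their relation to earlier
work. Definitions are in Section~\ref{sec:vex}.

\subsection{Gr\"obner bases}

A permutation $\pi\in S_n$ bounds the rank of every northwest submatrix
of an $n\times n$ matrix. The minors expressing these bounds generate
the \emph{Schubert determinantal ideal}~$I_\pi$, and so does the smaller
set of \emph{essential minors} \cite{Ful92}. We prove the following
theorem of Knutson, Miller, and Yong \cite[Theorems~3.8 and~6.1]{KMY09}.
Its two halves appear below as Theorems~\ref{thm:if}
and~\ref{thm:onlyif}.

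\begin{Theorem*}
Fix a field and a diagonal term order. For $\pi\in S_n$, the following
are equivalent.
\begin{enumerate}
\item[(a)] The permutation $\pi$ is vexillary.
\item[(b)] The essential minors are a Gr\"obner basis of~$I_\pi$.
\item[(c)] The full set of defining minors is a Gr\"obner basis
  of~$I_\pi$.
\end{enumerate}
\end{Theorem*}

For vexillary~$\pi$, the ideals $I_\pi$ are the one-sided mixed ladder
determinantal ideals, and many cases of (a)$\Rightarrow$(b) came earlier
in that language; see \cite{Nar86,CGG90,Stu90,GM00}. The proof in
\cite{KMY09} takes the Grassmannian case as known, and reaches~$\pi$
from a Grassmannian permutation through a chain of geometric vertex
decompositions. Gorla \cite{Gor07} treats two-sided ladders as well,
again by reduction to earlier Gr\"obner basis theorems. Gorla, Migliore,
and Nagel \cite{GMN13} compare Hilbert functions along a sequence of
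biliaisons. Klein and Rajchgot \cite{KR21} connect liaison with
geometric vertex decomposition, and Klein \cite{Kle23} uses the
connection to handle modified generators for a larger class of
permutations.

The proof here works with one ideal at a time, with no induction through
a family of ideals. It assumes no earlier Gr\"obner basis theorem, even
for $2\times2$ minors, and it needs no information about the dimension,
unmixedness, or Hilbert function of~$I_\pi$. Primality of~$I_\pi$ for
vexillary~$\pi$ comes out as a by-product.

\subsection{Truncated rank one matrices}

Our closest predecessor is the proof by Sturmfels and Sullivant
\cite[Section~4]{SS06} that the minors of one fixed size in a generic
matrix are a Gr\"obner basis; see \cite{Con24} for an exposition. They
combine two decompositions: a matrix of rank~$r$ is a sum of $r$
matrices of rank one, and a monomial containing no diagonal of size
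$r+1$ is a product of $r$ monomials containing no diagonal of size~$2$.
A theorem of Simis and Ulrich on initial ideals of joins \cite{SU00}
links the two. We follow this strategy, and the coefficient computation
in Proposition~\ref{prop:coeff} is an explicit version of that link.

The additional ingredient is a way to meet many rank conditions at once.
We erase the $k^\mathrm{th}$ rank one summand on every essential
rectangle whose rank bound is less than~$k$. When $\pi$ is vexillary,
the erased part of any essential rectangle consists of whole rows and
columns, so the summand still has rank at most one there. On the
monomial side, we assign each variable to a summand according to the
longest diagonal ending at it, as in Mirsky's decomposition of a poset
into antichains \cite{Mir71}. This assignment never calls for an erased
entry.

\subsection{Flagged set-valued tableaux}

The same longest diagonals lead to the tableaux of \cite{KMY09}, without
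passing through subword complexes. The next statement summarizes
Theorem~\ref{thm:tableaux} and Corollary~\ref{cor:groth}, both due to
Knutson, Miller, and Yong.

\begin{Corollary*}
For vexillary~$\pi$, the diagonal initial ideal of~$I_\pi$ defines a
shellable simplicial complex whose facets are indexed by flagged
tableaux. The double Grothendieck polynomial of~$\pi$ is a signed sum
over flagged set-valued tableaux.
\end{Corollary*}

This application occupies Section~\ref{sec:tab} and plays no role in the
proof of the main theorem. We do not revisit the general theory of
geometric vertex decompositions in \cite{KMY09}, or the description of
the initial complex as a subword complex.

\subsection{Sharpness}

The implication (c)$\Rightarrow$(a) is proved in \cite{KMY09} by finding
a component of excess dimension in the zero set of the diagonal terms.
The underlying cause, as those authors point out, is that the diagonal
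term of one minor divides that of a larger one. In
Section~\ref{sec:sharp} we use the divisibility directly: a $2143$
pattern supplies a minor that could be dropped from a Gr\"obner basis
but cannot be dropped from the generating set. To see the latter we
evaluate at a matrix of zeros and ones, a device used by Gao and Yong
\cite{GY22} to find minimal generators of~$I_\pi$. Stelzer \cite{Ste23}
applies their generators in a related way, to decide when they form a
reduced antidiagonal Gr\"obner basis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vexillary determinantal ideals}\label{sec:vex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Essential minors}

We first fix notation and recall two elementary lemmas of Fulton
\cite{Ful92}, with proofs.

Let $\kk$ be a field and $\zz=(z_{ij})$ an $n\times n$ matrix of
variables. A \dfn{box} is a position $(i,j)$, in row~$i$ and column~$j$.
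Write $R_{pq}=\{1,\ldots,p\}\times\{1,\ldots,q\}$. A \dfn{minor
in~$R_{pq}$} is a minor of~$\zz$ whose entries all lie in this
rectangle. The box $(p,q)$ is \dfn{strictly northwest} of $(i,j)$ if
$p<i$ and $q<j$.

The \dfn{dots} of $\pi\in S_n$ are the boxes $(i,\pi(i))$, and $r_{pq}$
is the number of dots in~$R_{pq}$. The \dfn{diagram} and \dfn{essential
set} of~$\pi$ are
\begin{align*}
  D(\pi)&=\{(p,q)\in R_{nn}\mid \pi(p)>q \text{ and } \pi^{-1}(q)>p\},\\
  \Ess(\pi)&=\{(p,q)\in D(\pi)\mid (p+1,q),\,(p,q+1)\notin D(\pi)\}.
\end{align*}
Thus $(p,q)\in D(\pi)$ means that neither the last row nor the last
column of~$R_{pq}$ contains a dot. Let $B_\pi$ consist of the minors of
size $1+r_{pq}$ in~$R_{pq}$, for all $(p,q)\in R_{nn}$, and set
$I_\pi=\langle B_\pi\rangle\subseteq\kk[\zz]$. Those that come from
boxes $(p,q)\in\Ess(\pi)$ form the set $A_\pi$ of \dfn{essential
minors}.

\begin{Lemma}[\cite{Ful92}]\label{lem:generate}
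The set $A_\pi$ generates~$I_\pi$.
\end{Lemma}

\begin{proof}
Let $f$ be a minor of size $1+r_{pq}$ in~$R_{pq}$. If $(p,q)\in D(\pi)$,
step south or east within $D(\pi)$ until reaching an essential box. No
step adds a dot to the rectangle, so $f\in A_\pi$. Otherwise the last
row or column of~$R_{pq}$ contains a dot; say the last row does. Then
expanding $f$ along its bottom row expresses it in terms of minors of
size $r_{pq}=1+r_{p-1,q}$ in~$R_{p-1,q}$, and we conclude by induction
on $p+q$.
\end{proof}

\subsection{Vexillary permutations}

A \dfn{$2143$ pattern} in~$\pi$ is a choice of positions $a<b<c<d$ with
$\pi(b)<\pi(a)<\pi(d)<\pi(c)$. If there is none, then $\pi$ is
\dfn{vexillary}.

\begin{Lemma}[\cite{Ful92}]\label{lem:nested}
If $\pi$ is vexillary, then no essential box is strictly northwest of
another.
\end{Lemma}

\begin{proof}
For $(p,q)\in\Ess(\pi)$ the definitions give $\pi(p+1)\leq q$ and
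$\pi^{-1}(q+1)\leq p$. Suppose $(i,j)\in D(\pi)$ has $i>p$ and $j>q$.
Since $\pi(i)>j$ and $\pi^{-1}(j)>i$, we get $i\neq p+1$ and
$j\neq q+1$. The positions $\pi^{-1}(q+1)<p+1<i<\pi^{-1}(j)$ then form a
$2143$ pattern.
\end{proof}

\subsection{Diagonal Gr\"obner bases}

A \dfn{diagonal} is a sequence of boxes, each strictly northwest of the
next. Fix a \dfn{diagonal term order}~$\prec$, that is, one for which
the initial monomial $\init\,f$ of every minor~$f$ is the product of the
variables on its main diagonal. An example is the lexicographic order
with $z_{11}\succ z_{12}\succ\cdots\succ z_{1n}\succ z_{21}\succ\cdots$.
A finite subset $G$ of an ideal~$I$ is a \dfn{Gr\"obner basis} if, for
each nonzero $f\in I$, some $\init\,g$ with $g\in G$ divides $\init\,f$.
In that case $G$ generates~$I$, by the division algorithm.

\begin{Theorem}\label{thm:if}
If $\pi$ is vexillary, then $A_\pi$, and hence also $B_\pi$, is a
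Gr\"obner basis of~$I_\pi$ under~$\prec$.
\end{Theorem}

The proof rests on one substitution. For $k=1,\ldots,n$, set
\[
  U_k=\bigcup\,\{R_{pq}\mid (p,q)\in\Ess(\pi)\text{ and }r_{pq}<k\},
\]
and define an $n\times n$ matrix $M_k$, in new variables $u_{ik}$
and~$v_{jk}$, by
\[
  (M_k)_{ij}=
  \begin{cases}
    u_{ik}v_{jk}&\text{if }(i,j)\notin U_k,\\
    0&\text{if }(i,j)\in U_k.
  \end{cases}
\]
Let $\varphi:\kk[\zz]\to\kk[\mathbf u,\mathbf v]$ be the $\kk$-algebra
homomorphism that substitutes $M_1+\cdots+M_n$ for~$\zz$.

\begin{Lemma}\label{lem:kills}
If $\pi$ is vexillary, then $\varphi$ kills every essential minor.
\end{Lemma}

\begin{proof}
Fix $(p,q)\in\Ess(\pi)$. By Lemma~\ref{lem:nested}, every essential box
$(p',q')$ has $p'\geq p$ or $q'\geq q$, so $R_{p'q'}$ meets $R_{pq}$ in
whole columns or whole rows of~$R_{pq}$. The restriction of $M_k$
to~$R_{pq}$ is therefore a rank one matrix in which some rows and
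columns have been set to zero, and it has rank at most one over
$\kk(\mathbf u,\mathbf v)$. For $k>r_{pq}$ this restriction vanishes.
Hence $M_1+\cdots+M_n$ has rank at most $r_{pq}$ on~$R_{pq}$.
\end{proof}

The \dfn{content} of a monomial $z_{i_1j_1}\cdots z_{i_dj_d}$ is the
pair of multisets $\{i_1,\ldots,i_d\}$ and $\{j_1,\ldots,j_d\}$. Its
\dfn{support} is the set of boxes whose variables divide it. Call it an
\dfn{antichain monomial} if its support contains no diagonal of
size~$2$.

\begin{Lemma}\label{lem:least}
An antichain monomial is the $\prec$-least monomial with its content.
\end{Lemma}

\begin{proof}
If $i<i'$ and $j<j'$, then replacing a factor $z_{ij}z_{i'j'}$ by
$z_{ij'}z_{i'j}$ makes a monomial smaller and preserves its content. So
the least monomial with a given content is an antichain monomial. There
is only one antichain monomial with that content, since it must pair the
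rows, in weakly increasing order, with the columns, in weakly decreasing
order.
\end{proof}

\begin{Proposition}\label{prop:coeff}
If $f\in\kk[\zz]$ is nonzero and $\init\,f$ is not divisible by the
initial monomial of any essential minor, then $\varphi(f)\neq0$.
\end{Proposition}

\begin{proof}
Let $m=\init\,f$. For a box~$s$ in the support of~$m$, let the
\dfn{level} $\ell(s)$ be the largest size of a diagonal in the support
that ends at~$s$. Write $m=m_1\cdots m_n$, where $m_k$ collects the
factors of level~$k$, with multiplicity. Levels increase strictly along
diagonals, so each $m_k$ is an antichain monomial. If $s\in R_{pq}$ with
$(p,q)$ essential, then every diagonal ending at~$s$ lies in~$R_{pq}$,
so the hypothesis on~$m$ gives $\ell(s)\leq r_{pq}$. In other words,
\begin{equation}\label{eq:allowed}
  s\notin U_{\ell(s)}.
\end{equation}

To expand $\varphi(m')$ for a monomial~$m'$, we choose for each
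factor~$z_{ij}$ a \emph{color}~$k$ with $(i,j)\notin U_k$, and replace
that factor by $u_{ik}v_{jk}$. Each coloring contributes one monomial in
$\mathbf u$ and~$\mathbf v$. This monomial records, for every~$k$, the
content of the product $m'_k$ of the factors of color~$k$.
By~\eqref{eq:allowed}, we may color the factors of~$m$ by their levels.
Let $w$ be the monomial that this coloring contributes.

Suppose that some coloring of a monomial~$m'$ of~$f$ contributes~$w$.
Then $m'_k$ has the same content as~$m_k$, so $m'_k\succeq m_k$ for
all~$k$, by Lemma~\ref{lem:least}. But
\[
  m'_1\cdots m'_n=m'\preceq m=m_1\cdots m_n,
\]
which forces $m'_k=m_k$ for all~$k$. Thus $m'=m$, and every factor is
colored by its level. So $w$ arises exactly once, and its coefficient
in~$\varphi(f)$ is the leading coefficient of~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:if}]
Let $f\in I_\pi$ be nonzero. Lemmas~\ref{lem:generate}
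and~\ref{lem:kills} give $\varphi(f)=0$. By
Proposition~\ref{prop:coeff}, the initial monomial of some essential
minor divides $\init\,f$.
\end{proof}

The same argument shows that $A_\pi$ is a Gr\"obner basis
of~$\ker\varphi$. Hence $I_\pi=\ker\varphi$, and in particular $I_\pi$
is prime, when $\pi$ is vexillary.

\begin{Example}
The vexillary permutation $\pi=15243$ has essential boxes $(2,4)$ and
$(4,3)$, with $r_{24}=1$ and $r_{43}=2$. Here $U_1$ is empty,
$U_2=R_{24}$, and $U_k=R_{24}\cup R_{43}$ for $k\geq3$. The numbers of
terms in the entries $\varphi(z_{ij})$ are
\[
  \begin{pmatrix}
  1&1&1&1&5\\
  1&1&1&1&5\\
  2&2&2&5&5\\
  2&2&2&5&5\\
  5&5&5&5&5
  \end{pmatrix}.
\]
On $R_{43}$, the truncation of~$M_2$ erases the first two rows. The
monomial $m=z_{13}z_{21}z_{32}z_{41}$ has $m_1=z_{13}z_{21}z_{41}$ and
$m_2=z_{32}$, so the monomial used in Proposition~\ref{prop:coeff} is
$w=(u_{11}u_{21}u_{41}v_{11}^2v_{31})(u_{32}v_{22})$.
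\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From diagonals to flagged tableaux}\label{sec:tab}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section $\pi$ is vexillary. By Theorem~\ref{thm:if},
$\init\,I_\pi$ is the Stanley--Reisner ideal of the complex $\Gamma_\pi$
whose faces are the sets $S\subseteq R_{nn}$ such that, for every
essential $(p,q)$, all diagonals in $S\cap R_{pq}$ have size at
most~$r_{pq}$. We sort these faces by attaching a tableau to each.

\subsection{The tableau of a face}

Consider the Ferrers shapes
\[
  \lambda=\bigcup_{(p,q)\in\Ess(\pi)}R_{p-r_{pq},\,q-r_{pq}}
  \qquad\text{and}\qquad
  \mu=\bigcup_{(p,q)\in\Ess(\pi)}R_{pq}.
\]
The first is the usual shape of~$\pi$; see \cite[Section~9]{Ful92}. A
\dfn{set-valued tableau}~$\sigma$ fills each box of~$\lambda$ with a
nonempty finite set of positive integers, so that any choice of one
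entry per box increases weakly along rows and strictly down columns. It
is a \dfn{tableau} if all the sets are singletons.

An entry~$i$ in the box $(a,b)$ has a \dfn{cross} at $(i,i+b-a)$. Let
$C(\sigma)$ be the set of crosses of~$\sigma$, and $|\sigma|$ the number
of entries. Distinct entries have distinct crosses, because entries
increase strictly from $(a,b)$ to $(a+1,b+1)$. The cross moves weakly
southeast when we pass to a larger entry of the same box, or to an entry
of a box farther south or east.

Call $\sigma$ \dfn{flagged} if $C(\sigma)\subseteq\mu$. It suffices to
test the largest entry of each row, so this is the row bound used in
\cite[Section~5.2]{KMY09}. Write $\FSVT(\pi)$ and $\FT(\pi)$ for the
sets of flagged set-valued tableaux and flagged tableaux.

Given any $S\subseteq R_{nn}$, define a tableau~$\tau=\tau_S$
recursively from the northwest: $\tau(a,b)$ is the least integer~$i$
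such that $(i,i+b-a)\notin S$ and
\begin{equation}\label{eq:admissible}
  i>\tau(a-1,b)\quad\text{and}\quad i\geq\tau(a,b-1).
\end{equation}
Here $\tau(0,b)=\tau(a,0)=0$ by convention.

\begin{Lemma}\label{lem:greedy}
The set $S$ is a face of\/~$\Gamma_\pi$ if and only if $\tau_S$ is
flagged.
\end{Lemma}

\begin{proof}
Let $h(i,j)$ be the largest size of a diagonal in $S\cap R_{ij}$. We
claim that for $(a,b)\in\lambda$ and $t\geq0$,
\[
  \tau_S(a,b)\leq a+t\quad\Longleftrightarrow\quad h(a+t,b+t)\leq t.
\]
Let $H(a,b,t)$ stand for either side. Both sides are true when $ab=0$
and $t\geq0$, and both are false when $(a,b)\in\lambda$ and $t=-1$. So
it is enough to check that both obey the following recursion:
$H(a,b,t)$ holds if and only if either $H(a,b,t-1)$ holds, or
\[
  (a+t,b+t)\notin S\quad\text{and}\quad H(a-1,b,t)
  \quad\text{and}\quad H(a,b-1,t).
\]
For the left side this is the definition of~$\tau_S$. For the right
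side, use that $h(i,j)=h(i-1,j-1)+1$ when $(i,j)\in S$, while otherwise
\[
  h(i,j)=\max\{h(i-1,j),h(i,j-1)\}\leq h(i-1,j-1)+1.
\]

By the claim, $S$ is a face if and only if
$\tau_S(p-r_{pq},q-r_{pq})\leq p$ for all essential $(p,q)$. When this
inequality holds, all crosses coming from $R_{p-r_{pq},\,q-r_{pq}}$ lie
in~$R_{pq}$. When it fails, there is a cross strictly southeast
of~$(p,q)$, which lies outside~$\mu$ by Lemma~\ref{lem:nested}.
\end{proof}

\subsection{Shellings and Grothendieck polynomials}

The \dfn{$K$-polynomial} of~$\Gamma_\pi$ is the numerator of the finely
graded Hilbert series of $\kk[\zz]/\init\,I_\pi$. Grouping monomials by
support gives
\begin{equation}\label{eq:K}
  K(\zz)=\sum_{S\in\Gamma_\pi}\ \prod_{s\in S}z_s
  \prod_{s\in R_{nn}\smallsetminus S}(1-z_s).
\end{equation}
The next theorem is from \cite{KMY09}. Shellings of the kind used in its
proof are developed in \cite{KMY08}.

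\begin{Theorem}\label{thm:tableaux}
The map $\tau\mapsto F_\tau=R_{nn}\smallsetminus C(\tau)$ is a bijection
from $\FT(\pi)$ to the facets of\/~$\Gamma_\pi$. Listing the tableaux by
weakly increasing sum of entries gives a shelling. Moreover,
\[
  K(\zz)=\sum_{\sigma\in\FSVT(\pi)}(-1)^{|\sigma|-|\lambda|}
  \prod_{s\in C(\sigma)}(1-z_s).
\]
\end{Theorem}

\begin{proof}
For $\tau\in\FT(\pi)$, call $i$ an \emph{optional entry} at $(a,b)$ if
$i<\tau(a,b)$ and \eqref{eq:admissible} holds. Adding arbitrary
collections of optional entries to~$\tau$ produces exactly the
set-valued tableaux whose box maxima form~$\tau$. These are flagged, and
each element of $\FSVT(\pi)$ arises from one~$\tau$. In particular the
optional entries have distinct crosses, forming a set
$L(\tau)\subseteq F_\tau$. By the construction of~$\tau_S$,
\[
  \tau_S=\tau\quad\Longleftrightarrow\quad
  L(\tau)\subseteq S\subseteq F_\tau.
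\]
Lemma~\ref{lem:greedy} now says that the intervals $[L(\tau),F_\tau]$
partition~$\Gamma_\pi$. The sets $F_\tau$ all have size $n^2-|\lambda|$,
so they are the facets.

If $S\subseteq F_\tau$, then $\tau_S\leq\tau$ entrywise, by induction on
$a+b$. So the first facet in our list that contains a face~$S$ is
$F_{\tau_S}$. The faces that first appear in~$F_\tau$ thus have a unique
minimal element $L(\tau)$, which is the shelling condition.

Finally, summing \eqref{eq:K} over one interval at a time gives
\[
  K(\zz)=\sum_{\tau\in\FT(\pi)}\ \prod_{s\in C(\tau)}(1-z_s)
  \prod_{s\in L(\tau)}z_s.
\]
Write $z_s=1-(1-z_s)$ for each $s\in L(\tau)$, and expand.
\end{proof}

To translate this formula we use two published facts. The double
Grothendieck polynomial $\mathcal G_\pi(\xx,\yy)$ is the $K$-polynomial
of $\kk[\zz]/I_\pi$ for the grading in which $z_{ij}$ has weight
$x_i/y_j$ \cite[Theorem~A]{KM05}. Passing to an initial ideal preserves
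$K$-polynomials \cite[Theorem~8.36]{MS05}. In these conventions the
double Schubert polynomial $\mathfrak S_\pi(\xx,\yy)$ is the lowest
degree part of the power series
$\mathcal G_\pi(\mathbf 1-\xx,\mathbf 1-\yy)$.

\begin{Corollary}[\cite{KMY09}]\label{cor:groth}
For vexillary~$\pi$,
\begin{align*}
  \mathcal G_\pi(\xx,\yy)&=\sum_{\sigma\in\FSVT(\pi)}
    (-1)^{|\sigma|-|\lambda|}
    \prod_{(i,j)\in C(\sigma)}\Big(1-\frac{x_i}{y_j}\Big),\\
  \mathfrak S_\pi(\xx,\yy)&=\sum_{\tau\in\FT(\pi)}\
    \prod_{(i,j)\in C(\tau)}(x_i-y_j).
\end{align*}
\end{Corollary}

\begin{proof}
Set $z_{ij}=x_i/y_j$ in Theorem~\ref{thm:tableaux}. For the second
formula, note that $1-(1-x_i)/(1-y_j)$ has lowest degree part $x_i-y_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The vexillary hypothesis is necessary}\label{sec:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

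It remains to prove the other half of the main theorem. From
Section~\ref{sec:vex} we need only the definitions and the fact that a
Gr\"obner basis generates its ideal.

\begin{Theorem}\label{thm:onlyif}
If $\pi$ has a $2143$ pattern, then for every diagonal term order, both
$A_\pi$ and $B_\pi$ fail to be Gr\"obner bases of~$I_\pi$.
\end{Theorem}

\begin{proof}
As $A_\pi\subseteq B_\pi\subseteq I_\pi$, it suffices to treat~$B_\pi$.
Let $a<b<c<d$ be a $2143$ pattern. Put $(p,q)=(c,\pi(d))$, which lies
in~$D(\pi)$, and put $r=r_{pq}$. The dots in~$R_{pq}$ occupy rows
$i_1<\cdots<i_r<p$ and columns $j_1<\cdots<j_r<q$. Let $f\in B_\pi$ be
the minor with rows $i_1,\ldots,i_r,p$ and columns $j_1,\ldots,j_r,q$.

First, $B_\pi\smallsetminus\{f\}$ does not generate~$I_\pi$. Let $E$ be
the matrix with ones at $(p,q)$ and at the $r$ dots in~$R_{pq}$, and
zeros elsewhere. Then $f(E)=\pm1$. Suppose that a minor of size
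$1+r_{ij}$ in~$R_{ij}$ is nonzero at~$E$. Its submatrix contains
$1+r_{ij}$ ones of~$E$. These cannot all be dots, so $(p,q)\in R_{ij}$,
and therefore $r_{ij}\geq r$. But $E$ has only $1+r$ ones, so the minor
is~$f$. Thus every other element of~$B_\pi$ vanishes at~$E$.

Second, $\init\,f$ is divisible by the initial monomial of another
element of~$B_\pi$. The dots $(a,\pi(a))$ and $(b,\pi(b))$ lie
in~$R_{pq}$ and are inverted, so there is a least $t\leq r$ with
$\pi(i_t)\neq j_t$. The only dots in $R_{i_tj_t}$ are then
$(i_1,j_1),\ldots,(i_{t-1},j_{t-1})$. Hence the minor~$g$ with rows
$i_1,\ldots,i_t$ and columns $j_1,\ldots,j_t$ belongs to
$B_\pi\smallsetminus\{f\}$, and $\init\,g$ divides $\init\,f$.

If $B_\pi$ were a Gr\"obner basis of~$I_\pi$, then by the second
assertion $B_\pi\smallsetminus\{f\}$ would be one too. It would then
generate~$I_\pi$, contrary to the first.
\end{proof}

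\begin{Example}
For $\pi=2143$, the minor $f$ is the northwest $3\times3$ determinant,
$g=z_{11}$, and $E$ has its ones at $(1,2)$, $(2,1)$, and $(3,3)$.
\end{Example}

\end{document}
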